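\documentclass{elsart}
\usepackage{amsmath,amssymb}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\hf}{\tfrac{1}{2}}

\begin{document}

\begin{frontmatter}

\title{\bf Phase transitions and compensation points in decorated Ising ferrimagnets of arbitrary spin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all possible numbers of phase transitions and compensation points in the decorated spin-$(\frac12,S)$ Ising ferrimagnet, for every $S$ and every lattice of equivalent sites. Half-integer spins give exactly one transition and at most one compensation point. Integer spins give at most three transitions and at most two compensation points, and these maxima never occur together. This proves and sharpens a conjecture of Oitmaa and Zheng. We also find the exact threshold of the second-neighbour coupling for compensation with half-integer spins.
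\end{abstract}

\end{frontmatter}

In a ferrimagnet the opposed sublattice moments vary with temperature at different rates. They may therefore cancel inside the ordered phase, at a compensation point. A crystal field can make this happen more than once, and can also make the order itself disappear and return. It is natural to ask how often these events can occur, and whether ions of larger spin, with their many levels, allow more of them.

Decorated Ising models are well suited to this question, since the decorating spins can be summed out exactly \cite{fis59,syo}. The model with spins $\frac12$ on the vertices of the square lattice and spins $S$ on its bonds was treated in an effective-field approximation by Kaneyoshi \cite{kan}, and exactly by Ja\v{s}\v{c}ur \cite{jas} and Dakhama \cite{dak}. Oitmaa and Zheng \cite{oz} solved the corresponding equations numerically for the simple cubic lattice. They found up to three transitions and up to two compensation points for $S=1$, but one transition and at most one compensation point for $S=\frac32$. They conjectured that this contrast extends to all integer and half-integer spins.

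Stre\v{c}ka and Ekiz \cite{se} later analysed $S=1$ on Bethe lattices, and found reentrance for coordination numbers above four. They also review the planar results, where the triangular lattice is reentrant and the square, honeycomb and kagom\'e lattices are not. Phase diagrams for several values of $S$ on a layered lattice again show a division between integer and half-integer spins \cite{sdc}. Other decorations can produce five transitions \cite{zk}, so three is not a general limit. To our knowledge the evidence for the conjecture consists of such diagrams for particular spins, and no bound independent of $S$ has been published.

Here we prove the conjecture and obtain the complete classification in Table 1. The argument is analytic and does not need the value of the critical coupling.

\begin{table}[ht]
\caption{The possible pairs (number of transitions, number of compensation points). For each spin $S\ge1$ and each lattice, exactly the listed pairs occur as $J'\ge0$ and $\Delta$ vary. The simple cubic lattice has $\tilde K_c<\ln4$.}
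\begin{center}
\begin{tabular}{lll}
\hline
Spin & Lattice & Pairs\\
\hline
integer & $\tilde K_c<\ln4$ & (0,0), (1,0), (1,1), (1,2), (2,0), (3,0), (3,1)\\
integer & $\tilde K_c\ge\ln4$ & (0,0), (1,0), (1,1), (1,2)\\
half-integer & any & (1,0), (1,1)\\
\hline
\end{tabular}
\end{center}
\end{table}

Take an infinite connected lattice of equivalent sites, with coordination number $z\ge3$, on which the Ising ferromagnet orders at a nonzero temperature. Place spins $\sigma_k=\pm\frac12$ on the vertices and $S_i=-S,\ldots,S$ on the bonds, with $S\ge1$. The Hamiltonian is that of Ref.~\cite{oz},
\be
H=J\sum_{\langle ki\rangle}\sigma_kS_i-J'\sum_{\langle kl\rangle}\sigma_k\sigma_l-\Delta\sum_iS_i^2,\qquad J>0,\quad J'\ge0 .
\ee
Put $K=\beta J$, $\alpha=J'/J$, $\delta=\Delta/J$ and
\be
\Sigma_1=\sum_{\mu=-S}^Se^{K(\delta\mu^2+\mu)},\qquad
\Sigma_2=\sum_{\mu=-S}^Se^{K\delta\mu^2},\qquad f=\ln\frac{\Sigma_1}{\Sigma_2}.
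\ee
A decorating spin contributes $\Sigma_1$ if its neighbours are parallel and $\Sigma_2$ otherwise. The vertex spins therefore form an Ising ferromagnet with bond weight $\exp(\tilde K\sigma_k\sigma_l)$, where
\be
F\equiv\tilde K/2=f+\alpha K/2 .
\ee
Let $\tilde K_c=2\kappa$ be the critical coupling of this ferromagnet. The system is ordered for $F>\kappa$ and disordered for $F<\kappa$. A transition is a temperature at which $F-\kappa$ changes sign. The only information we need about $\kappa$ is Fisher's self-avoiding walk bound \cite{fis67}, $\tanh(\tilde K_c/4)\ge1/(z-1)$, or
\be
\kappa\ge\ln\frac{z}{z-2}. \label{fisher}
\ee

Let $\gamma$ be the mean of $\mu$ under the weights in $\Sigma_1$. Given its neighbours, a decorating spin has mean $-\gamma(\sigma_k+\sigma_l)$, so the total moment per vertex is $(1-z\gamma)\langle\sigma\rangle$. A compensation point is thus a temperature with $\gamma=1/z$ and $F>\kappa$.

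So far the formulae are standard \cite{dak,oz,se}. What is new is the control of $f$ and $\gamma$ for all $S$. We speak of the \emph{singlet case} when $S$ is an integer and $\delta<-1$, so that $\mu=0$ is the unique ground state of a decorating spin. We shall establish four properties, each at fixed $\delta$.
\begin{itemize}
\item[(P1)] Outside the singlet case, $df/dK>0$.
\item[(P2)] In the singlet case, $f$ rises to a single maximum and then falls. Beyond the maximum $\ln(-df/dK)$ is strictly concave. At and beyond it, $f-K\,df/dK<\ln2$.
\item[(P3)] In the singlet case, $\gamma=c$ has at most two roots for each $0<c\le\frac13$.
\item[(P4)] Outside the singlet case, $d\gamma/dK>0$ wherever $\gamma<\frac12$.
\end{itemize}

For $\delta\ge0$ there is little to prove. The quantities $e^f$ and $\gamma$ are the averages of $\cosh K\mu$ and $\mu\tanh K\mu$ under the weights of $\Sigma_2$ and $\Sigma_1$ respectively. Both functions increase with $K$ and $|\mu|$, and raising $K$ shifts both sets of weights towards larger $|\mu|$.

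For $\delta<0$ we use the variables
\be
t=|\delta|K,\qquad x=\frac1{2|\delta|},\qquad q=e^{-t},\qquad t_0=\ln7 .
\ee
A prime will mean $\partial/\partial t$ at fixed $x$. The singlet case is $S$ integer and $x<\frac12$. Now $\gamma=\gamma_S(x,t)$ is the mean of the truncated discrete Gaussian $p_\mu\propto e^{-t(\mu-x)^2}$, and $\partial f/\partial x=2t\gamma$. Hence
\be
\gamma'=-\Cov\big(\mu,(\mu-x)^2\big),\qquad f'=2\int_0^x(t\gamma)'\,dx . \label{basic}
\ee

Without truncation the sums are theta functions, for whose quotients various monotonicity results are known \cite{sch,drz}. We need only the classical identities \cite{ww}. Let the upper sign refer to integer and the lower to half-integer $\mu$. With $s=\pi^2/t$ and $\theta=2\pi x$,
\begin{align}
\Theta^\pm\equiv\sum_\mu e^{-t(\mu-x)^2}
&=\sqrt{\frac\pi t}\Big[1+2\sum_{k\ge1}(\pm1)^ke^{-k^2s}\cos k\theta\Big] \label{poisson}\\
&=\sqrt{\frac\pi t}\prod_{j=1,3,\ldots}(1-e^{-(j+1)s})(1\pm2e^{-js}\cos\theta+e^{-2js}). \label{product}
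\end{align}
The corresponding means are
\be
\gamma^\pm(x,t)=x\mp\frac\pi t\sum_{j=1,3,\ldots}\frac{\sin\theta}{\cosh js\pm\cos\theta}. \label{ginf}
\ee
All these means increase with $x$. Since $\gamma_L$ is an average of $\mu\tanh K\mu$, it is nonnegative and increases strictly under $L\to L+1$, with limit $\gamma^+$ or $\gamma^-$.

We also need the mean of $tn^2$ under the weights $e^{-tn^2/2}$. Over even $n$ it equals $\partial_x\gamma^+(0,2t)$, which is at most 1 by (\ref{ginf}). Over odd $n$ it equals $\omega(t)\equiv\partial_x\gamma^-(0,2t)$, and (\ref{ginf}) gives
\be
\gamma^-(x,2t)\le\omega(t)\,x . \label{slope}
\ee
Gauss's identity $\sum_{j\ge0}p^{j(j+1)/2}=\prod_{j\ge1}(1-p^{2j})/(1-p^{2j-1})$, with $p=e^{-4t}$, yields
\[
\omega=t+8t\sum_{j\ge1}\frac{(-1)^{j-1}j}{e^{4tj}-1}\le t+\frac{8t}{e^{4t}-1}.
\]
The last expression is convex, tends to 2 as $t\to0$, and equals $\frac{301}{300}\ln7<2$ at $t_0$. Thus
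\be
\omega<2\quad(t\le t_0),\qquad \omega<\tfrac98t\quad(t\ge t_0). \label{omega}
\ee

Our main tool is the passage to the sum and difference of two independent copies $\mu,\nu$ of the spin. This device is familiar from correlation inequalities \cite{leb}, and was applied to untruncated lattice Gaussians by Regev and Stephens-Davidowitz \cite{rs}. Put $n=\mu-\nu$ and $\bar\mu=(\mu+\nu)/2$. The joint weight is $e^{-tn^2/2}e^{-2t(\bar\mu-x)^2}$. Given $n$, the variable $\bar\mu$ is a spin of magnitude $S-|n|/2$, with mean
\[
g_n=\gamma_{S-|n|/2}(x,2t).
\]
Writing the covariance in (\ref{basic}) in terms of the two copies, we obtain
\be
\gamma'=\E[n^2(x-g_n)],\qquad (t\gamma)'=\E[g_n+tn^2(x-g_n)]. \label{dup}
\ee
Given $\bar\mu$, the variable $n$ has fixed parity and a symmetrically truncated range, and truncation lowers its second moment. Hence $\E[tn^2|\,\mathrm{even}]\le1$ and $\E[tn^2|\,\mathrm{odd}]\le\omega$. Within each parity class $g_n$ decreases with $|n|$, so Chebyshev's inequality for oppositely ordered functions gives
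\be
\E[tn^2g_n|\,\mathrm{even}]\le\E[g_n|\,\mathrm{even}],\qquad
\E[tn^2g_n|\,\mathrm{odd}]\le\omega\,\E[g_n|\,\mathrm{odd}]. \label{cheb}
\ee
The total contribution of even $n$ to $(t\gamma)'$ is therefore nonnegative. In particular,
\be
(t\gamma)'>0\quad\mbox{if $g_n\le x$ for all odd $n$}. \label{easy}
\ee

We begin the proof of (P1) and (P2) with $x\le\frac12$. For half-integer $S$, odd $n$ gives an integer spin $S-|n|/2$. Then $g_n<\gamma^+(x,2t)\le x$, and (\ref{easy}) applies at every $t$. For integer $S$ and $t\le t_0$, Eqs.~(\ref{slope}) and (\ref{omega}) give $x-g_n\ge-g_n/2$ for odd $n$. By (\ref{cheb}) the conditional mean of $g_n+tn^2(x-g_n)$ over odd $n$ is at least $(1-\omega/2)\E[g_n|\,\mathrm{odd}]>0$. So $(t\gamma)'>0$ here too.

Next we show that $(t\gamma)'>0$ for $x\ge\frac12$ and all $S$ and $t$. From (\ref{basic}),
\[
\gamma'=(2x-1)\Var\,\mu+\sum_\mu p_\mu(\mu-\gamma)\big[(S+\hf)^2-(\mu-\hf)^2\big].
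\]
The term $\mu=-S$ vanishes. Pair the others by $\mu\leftrightarrow1-\mu$, which preserves the square bracket. If $\gamma\le\frac12\le\mu$, then $p_\mu\ge p_{1-\mu}$ implies
\[
p_\mu(\mu-\gamma)+p_{1-\mu}(1-\mu-\gamma)\ge p_{1-\mu}(1-2\gamma).
\]
Consequently
\be
\gamma'\ge0\quad\mbox{if $x\ge\hf$ and $\gamma\le\hf$, strictly if $\gamma<\hf$}. \label{pair}
\ee

It remains to treat $\gamma>\frac12$ when (\ref{easy}) does not apply. Then $x<S$, and (\ref{ginf}) shows that $x=\mu_*+\frac12-\xi$, where $\mu_*$ is an allowed spin value and $0<\xi<\frac12$. The same formula gives $g_n\le x$ for even $n$. By monotonicity in $x$, it gives $g_n\le\mu_*+\frac12$ for odd $n$. Thus
\[
-t\gamma'\le\xi\omega P,\qquad P=\mathrm{Prob}(n\mbox{ odd})=\frac{2\rho}{(1+\rho)^2}\le\frac12,
\]
where $\rho$ is the ratio of the total weights of odd and even $\mu-\mu_*$. A step towards $\mu_*$ multiplies $p_\mu$ by at least $e^{2t\xi}$, and each value is reached by at most two such steps. Hence $\rho\le2e^{-2t\xi}$, and
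\[
P\le\frac4{4+e^{2t\xi}}<\frac4{9t\xi},
\]
because $4+e^{2y}-9y$ has the positive minimum $\frac{17}2-\frac92\ln\frac92$. The two bounds in (\ref{omega}) now give $\xi\omega P<\frac12<\gamma$ for every $t$, as required.

By (\ref{basic}), we have proved (P1) for half-integer $S$. For integer $S$ we have
\be
f'>0\quad(x\le\hf,\ t\le t_0), \label{high}
\ee
and (P1) will follow once it is known at $x=\frac12$.

Let then $S$ be an integer, $x\le\frac12$ and $t\ge t_0$, so that $q\le\frac17$. Write $e^f=1+e^\ell$, where
\be
\ell=-t+2\ln(2\sinh xt)-\ln\Sigma_2+\ln Q,\qquad
Q=\sum_{m=1}^Sq^{m^2-1}\frac{\sinh^2mxt}{\sinh^2xt}. \label{ell}
\ee
We claim that $\ell'''>0$. The second term has third derivative $4x^3\cosh xt/\sinh^3xt$. This decreases with $x$, as follows from $3\sinh y<y(2+\cosh y)$ for $y>0$. It is therefore at least its value at $x=\frac12$, which is
\be
2\sum_{j\ge1}j^2q^j>2q+8q^2. \label{gain}
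\ee

The remaining terms give third cumulants. For a variable $X\ge0$ with moments $X_i$, the cumulant $C=X_3-3X_1X_2+2X_1^3$ satisfies
\[
C\le X_3,\qquad X_1C\ge(X_2-X_1^2)(X_2-2X_1^2),
\]
since $X_2\ge X_1^2$ and $X_1X_3\ge X_2^2$. If $\mathrm{Prob}(X>0)\le\frac12$, the Cauchy--Schwarz inequality gives $X_2\ge2X_1^2$, so $C\ge0$. This applies to $X=\mu^2$ under the weights of $\Sigma_2$, and shows that $-(\ln\Sigma_2)'''\ge0$.

The $m$th term of $Q$ is a sum of $m^2$ powers $q^\varepsilon$ with $\varepsilon\ge m^2-m$. For $m=2$ the exponents are $3-2x,3,3,3+2x$. Since $Q\ge1$, and $\varepsilon^3q^\varepsilon$ decreases for $\varepsilon\ge2$,
\be
-(\ln Q)'''\le-Q'''\le8q^2+81q^3+\sum_{m\ge3}m^2(m^2-m)^3q^{m^2-m}<8q^2+2q. \label{loss}
\ee
Here $81q^3<1.7q$ and the sum is below $0.2q$. Comparison with (\ref{gain}) proves the claim.

As $t\to\infty$, the function $\ell+(1-2x)t$ and its derivatives vanish exponentially. Hence $\ell''<0$, and $v=-\ell'$ is strictly increasing and strictly concave, with limit $1-2x$. Also
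\[
f'=-vw,\qquad w=1-e^{-f}=\frac1{1+e^{-\ell}}.
\]
At $x=\frac12$ we get $v<0$, which completes (P1). For $x<\frac12$, Eq.~(\ref{high}) shows that $v$ has a single zero $t_*>t_0$. Beyond it $\ln v$ is strictly concave. The function $\ln w$ is concave too, being an increasing concave function of $\ell$. Finally $\ell-t\ell'$ increases to zero, so $tv<-\ell$ and
\[
f-tf'<f-w\ell=h(w)\le\ln2,\qquad h(w)\equiv-w\ln w-(1-w)\ln(1-w).
\]
This proves (P2).

One further estimate will be useful. For $t\ge t_0$, Eq.~(\ref{loss}) gives $-Q'\le-Q'''/4<q$, while $-(\ln\Sigma_2)'\ge2q/(1+2q)>q$. Then (\ref{ell}) gives $v<1-2/t$. Together with $w<f$ and (\ref{high}), this shows that in the singlet case
\be
f'>-f/2\quad(0<t\le4). \label{slow}
\ee

We come now to (P3) and (P4). By (\ref{pair}) we may assume $x<\frac12$. We write $r=\mu-x$ and $u=tr^2$. The first step is the inequality
\be
\gamma_L(x,t)<x\quad\mbox{for half-integer $L\ge\tfrac32$ with $t(L+1)^2\le\tfrac{25}4$}. \label{short}
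\ee
Since $\gamma_L$ increases with $L$, we may take the largest admissible $L$. Note that $t\le1$. We must show the positivity of
\[
\sum_{|\mu|\le L}(x-\mu)e^{-u}=-\frac{\partial_x\Theta^-}{2t}+\sum_{m=L+1,L+2,\ldots}\int_{m-x}^{m+x}(2u-1)e^{-u}\,dr .
\]
In all the integrals $u>\frac{25}4(\frac47)^2>2$, where the integrand is positive and decreasing. In the first of them $u\le\frac{25}4(\frac65)^2=9$. Their sum is thus at least $34e^{-9}x>0.0041x$. By (\ref{poisson}) the other term has modulus at most
\[
4\pi^{5/2}x\,t^{-3/2}\sum_{k\ge1}k^2e^{-k^2\pi^2/t}<0.0037x,
\]
since the left side is largest at $t=1$. This proves (\ref{short}).

It follows that
\be
\gamma'>0\quad\mbox{for $S\ge\tfrac32$ and $t(S+\hf)^2\le\tfrac{25}8$}. \label{start}
\ee
Indeed $g_n<x$ for every $n\ne0$ in (\ref{dup}). For integer $S-|n|/2$ this comes from (\ref{ginf}). For half-integer values it comes from (\ref{short}) at $2t$, or from $\gamma_{1/2}(x,2t)=\frac12\tanh2xt$ and $t<1$. Outside the range (\ref{start}), every value $|\mu|\ge S+1$ removed by the truncation has $u>\frac{25}8$, and we can compare $\gamma$ with $\gamma^\pm$.

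Suppose that $S\ge2$ is an integer and that $\gamma$ has a stationary point with $t\le t_0$. We show that it is a strict maximum. Let $c$ be the stationary value and $\eta=x-c$, so that $0<\eta<x$. At this point $\gamma''$ has the sign of $G_S''$, where
\[
G_S(t)=\sqrt{t/\pi}\sum_{|\mu|\le S}(\mu-c)e^{-u}.
\]
The removed terms give
\[
G_\infty''-G_S''=\frac1{\sqrt{\pi t^3}}\sum_{|\mu|>S}(r+\eta)(u^2-u-\tfrac14)e^{-u}.
\]
The part proportional to $\eta$ is positive. The odd function $r(u^2-u-\frac14)e^{-u}$ has $r$-derivative $-(2u-1)(u^2-3u-\frac14)e^{-u}$, which is negative for $u\ge\frac{25}8$. Each pair $\pm\mu$ therefore contributes positively to the other part as well. So $G_S''<G_\infty''$.

From (\ref{poisson}),
\[
-t^2G_\infty''=\sum_{k\ge1}e^{-k^2s}\Big[U(k^2s)\frac{\sin k\theta}k-V(k^2s)\,\eta\cos k\theta\Big],
\]
where $U(s)=(2s/\pi)(s^2-4s+2)$ and $V(s)=2s(s-2)$. Since $s\ge\pi^2/t_0>5$, we have $U,V>22$ and $V<2U$. Put $\Lambda=\max(\sin\theta,\eta)$. If $x\le\frac14$, then $\eta<\frac14\sin\theta$, and the bracket with $k=1$ exceeds $11\Lambda$. If $x>\frac14$, it exceeds $22(\sin\theta+\eta|\cos\theta|)\ge22\Lambda$. The terms with $k\ge2$ have total modulus at most
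\[
\Lambda\sum_{k\ge2}(k^2s)^3e^{-k^2s}<0.01\,\Lambda e^{-s}.
\]
Thus $G_\infty''<0$, and the stationary point is a strict maximum.

At lower temperatures we have, for every integer $S$,
\be
\gamma'<0\quad\mbox{if $t\ge t_0$ and $\gamma\le\tfrac13$}. \label{fall}
\ee
To see this, write (\ref{basic}) as
\[
-\Sigma_1\gamma'=\sum_{m=1}^Smq^{m^2}\big[(m-\gamma)(m-2x)e^{2mxt}-(m+\gamma)(m+2x)e^{-2mxt}\big].
\]
Every term is positive provided that
\be
e^{4xt}>\frac{(1+\gamma)(1+2x)}{(1-\gamma)(1-2x)}. \label{need}
\ee
For $x\le\frac38$, replace $\gamma$ by its upper bound $x$. The logarithm of the right side is then convex in $x$ and vanishes at $x=0$. It suffices to check $x=\frac38$, where $7^{3/2}>\frac{77}5$. For $x>\frac38$, the inequality $\gamma_1\le\gamma\le\frac13$ gives $2q^{1-2x}\le1+4q^{1+2x}<1.2$, whence $(1-2x)t>\frac12$. The right side of (\ref{need}) is then less than $8t$, and $8t<e^{3t/2}$ for $t\ge t_0$. This proves (\ref{fall}).

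For integer $S\ge2$, therefore, $\gamma$ has no local minimum of height at most $\frac13$. Three roots of $\gamma=c\le\frac13$ would produce one. For $S=1$ the equation reads $(1-c)q^{1-2x}-(1+c)q^{1+2x}=c$, and its left side has only one stationary point. This proves (P3).

To finish (P4), let $S$ be a half-integer and $t(S+\frac12)^2>\frac{25}8$. Differentiate the ratio $\sum_{|\mu|\le S}(\mu-c)e^{-u}/\Theta^-$, and then set $c=\gamma$. The result is
\be
\gamma'\sum_{|\mu|\le S}e^{-u}=\Theta^-(\gamma^-)'+\frac1t\sum_{|\mu|>S}(\mu-\gamma)(u-b)e^{-u},\qquad b=-t(\ln\Theta^-)'. \label{halfint}
\ee
We show that both terms on the right are positive.

By (\ref{product}), $b$ is largest at $x=0$, where it equals $\lambda/2$ with $\lambda=\omega(t/2)$. Also $\gamma<\gamma^-\le\min(\frac12,\lambda x)$. Consider a pair $\mu=\pm m$, with $m\ge S+1$. Put $u_\pm=t(m\pm x)^2$ and $u_0=t(m-\frac12)^2$. Since $u_0\ge\max(\frac{25}8,4t)$, Eq.~(\ref{omega}) gives $\lambda<\frac23u_0$, and so $u_--b>\frac23u_0>2$. Using $u_+-u_-=4tmx$, we find
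\[
\ln\frac{m+\gamma}{m-\gamma}+\ln\frac{u_+-b}{u_--b}
<\frac{2\lambda x}{m-\frac12}+\frac{u_+-u_-}2<\Big(\frac13+\frac12\Big)(u_+-u_-).
\]
The pair therefore contributes positively to (\ref{halfint}).

For $t\le6$, each term of $\gamma^--x$ in (\ref{ginf}) increases with $t$, because $js\tanh(js/2)>1$. For $t>6$ we use instead Jacobi's product in powers of $q$, which gives
\[
2\gamma^-=\tanh xt+\sum_{m\ge1}[\tanh t(m+x)-\tanh t(m-x)].
\]
Hence, with $\phi(r)=r/\cosh^2tr$,
\[
2(\gamma^-)'=\phi(x)-\phi(1-x)+\phi(1+x)-\phi(2-x)+\cdots .
\]
For $tr\ge1$ we have $0<-d\phi/dr<8tr\,e^{-2tr}$. If $xt\ge1$, the series alternates with decreasing terms and is positive. If $xt<1$, its first term exceeds $0.4x$, while the sum of the rest has modulus at most $80x\sum_{m\ge1}me^{-10m}<0.01x$. Thus $(\gamma^-)'>0$, and (P4) is proved.

We can now read off the phase diagrams. Let $\mu_0$, equal to $1$ or $\frac12$, be the smallest positive spin value. Since $\cosh K\mu-1=\sinh K\mu\,\tanh(K\mu/2)$, and $\tanh(K\mu/2)/\mu$ decreases with $|\mu|$,
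\be
1-e^{-f}\le\frac\gamma{\mu_0}\tanh\frac{K\mu_0}2<\frac\gamma{\mu_0}. \label{link}
\ee
With (\ref{fisher}) this shows that $\gamma\le1/z$ implies $f<\kappa$. So \emph{there is no compensation point at $\alpha=0$, for any spin or lattice}, as was observed in particular cases in Refs.~\cite{oz,se}.

Take integer $S$ first. For $\delta\ge-1$, (P1) shows that $F$ increases strictly from zero. Its limit is infinite, except at $\alpha=0$, $\delta=-1$, where it is $\ln2$. There is thus one transition, or else no ordered phase. The mean $\gamma$ starts from zero and has a limit of at least $\frac12$, so by (P4) the equation $\gamma=1/z$ has exactly one root. This root does not depend on $\alpha$, and is a compensation point when $\alpha$ is large. Both (1,0) and (1,1) occur.

For $\delta<-1$, both $f$ and $\gamma$ vanish as $t\to0$ and as $t\to\infty$. Write $F=f+at$, with $a=\alpha x$. If $a=0$, (P2) gives two transitions when $f(t_*)>\kappa$ and none otherwise. The pair (0,0) occurs for small $x$, since $1-e^{-f}<\gamma<x$. If $a>0$, (P2) shows that $F'$ has at most two zeros. As $F\to\infty$, \emph{there are either one or three transitions}. Reentrance requires a point with $F=\kappa$ and $F'\le0$, and at such a point
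\[
\kappa=f+at\le f-tf'<\ln2 .
\]
It is therefore impossible when $\tilde K_c\ge\ln4$.

By (P3) \emph{there are at most two compensation points}. The maximum of $\gamma$ over $t$ increases with $x$, is less than $x$, and tends to $\frac12$ as $x\to\frac12$. It thus exceeds $1/z$ on an interval $\delta_S<\delta<-1$, where two compensation points occur for large $\alpha$. For $\delta<\delta_S$ there are none. Since $\gamma_S$ increases to $\gamma^+$, and $\gamma^+\to x$ as $t\to0$, the threshold $\delta_S$ decreases to $-z/2$ as $S\to\infty$. On the simple cubic lattice it runs from the value $-2.7858$ of Ref.~\cite{oz} towards $-3$.

Moreover, \emph{two compensation points force a single transition}. By (\ref{fall}), the first of the two lies at some $t_1<t_0<2$. There $F>\kappa$, whereas (\ref{link}) and (\ref{fisher}) give
\[
f(t_1)<\ln\frac z{z-1}<\frac\kappa2 .
\]
Hence $at_1>\kappa/2>f(t_1)$. For $t\ge4$ we get $F>2at_1>\kappa$. For $t_1\le t\le4$, Eq.~(\ref{slow}) gives
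\[
f(t)\ge f(t_1)e^{-(t-t_1)/2}\ge f(t_1)-a(t-t_1),
\]
so that $F(t)\ge F(t_1)>\kappa$. For $t<t_1$, $F$ is increasing by (\ref{high}). Thus (1,2) occurs and (3,2) does not.

It remains to produce the three reentrant types when $\kappa<\ln2$. At $x=\frac12$ we have $f\to\ln2$ as $t\to\infty$, so $f(t_*)>\kappa$ for all $x$ slightly below $\frac12$. Then $a=0$ gives (2,0), and there are three transitions for
\[
0<a<a_*\equiv\max_{t>t_*}\frac{\kappa-f}t .
\]
Since $f<\kappa$ at the roots of $\gamma=1/z$, small $a$ gives (3,0). Also $\gamma(t_*)>1/z$, so one root $t_2$ lies beyond $t_*$. It is a compensation point for $a>(\kappa-f(t_2))/t_2$. We therefore obtain (3,1) unless $a_*$ is attained exactly at $t_2$, which would require $f-tf'=\kappa$ there. But $t_2\to\infty$ as $x\to\frac12$, with $\Sigma_1=1+q^{1-2x}+O(q^{3/2})$ and $\Sigma_2=1+2q+O(q^4)$. At $t=t_2$ these expansions give
\[
f-tf'=h(1/z)-2(1+t)q+O(tq^{3/2}).
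\]
This tends to $h(1/z)$ without being equal to it, so it cannot be identically $\kappa$. The first two rows of Table 1 are now established.

For half-integer $S$, (P1) and the bound $f\ge\ln\cosh(K/2)$ show that $F$ increases strictly from zero to infinity. \emph{There is exactly one transition for all $\alpha\ge0$ and all $\delta$.} By (P4) the equation $\gamma=1/z$ has exactly one root $K_1$. It is a compensation point for large $\alpha$ and not for $\alpha=0$. This is the last row of Table 1.

The threshold in $\alpha$ can be found in closed form. Since $\gamma>\frac12\tanh(K/2)$, we have $K_1<K_0\equiv\ln[(z+2)/(z-2)]$. Then (\ref{link}) gives
\[
1-e^{-f(K_1)}<\tanh\frac{K_0}2\tanh\frac{K_0}4=1-\frac{\sqrt{z^2-4}}z .
\]
Both bounds become equalities as $\delta\to-\infty$, when only $\mu=\pm\frac12$ survive. Hence, for every half-integer $S$, a compensation point exists for some $\delta$ if and only if
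\be
\alpha>\alpha_c=\frac{\tilde K_c-\ln[z^2/(z^2-4)]}{\ln[(z+2)/(z-2)]}. \label{alphac}
\ee
On the simple cubic lattice, the estimate $\tilde K_c=0.88664$ used in Ref.~\cite{oz} gives $\alpha_c=1.109$. The arXiv version of that paper reports $2.5519$ for $S=\frac32$. The difference comes from its explicit $S=\frac32$ compensation equation, which has coefficients 6 and 18 where the condition $6\gamma=1$ gives 3 and 9. This amounts to putting $z=12$ in (\ref{alphac}), which indeed yields $2.55$.

To summarize, the possible numbers of transitions and compensation points depend on the decorating spin only through the parity of $2S$. The additional levels of a large spin produce no combination beyond those available for $S=1$ and $S=\frac32$. A second-neighbour coupling is always needed for compensation, and a coupling strong enough to give two compensation points always removes the reentrance.

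The lattice enters the classification only through the inequality $\tilde K_c<\ln4$. This holds for the simple cubic lattice, the triangular lattice ($\tilde K_c=\ln3$) and Bethe lattices with $z\ge5$. It fails for the square and honeycomb lattices. The pattern previously found for $S=1$ \cite{dak,oz,se} thus holds for every integer spin. Our proofs use the quadratic form of the anisotropy and the condition $J'\ge0$, and we make no claim for more general crystal fields or antiferromagnetic $J'$.

\end{document}
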